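\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\sat}{\operatorname{sat}}

\title{Quotient Complexity of Combined Operations:\\ Exact Formulas and Universal Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An operation on languages is flat if it is a boolean combination of regular expressions in its arguments, and of prefix-, suffix-, or factor-closures of such expressions. An argument may be repeated, and it may be reversed, provided that all its occurrences are. We solve the quotient (state) complexity problem for all flat operations, on regular and on prefix-closed arguments. For arguments with $n$ quotients, the exact worst case is a finite sum of terms $c\,n^ab^n$ with integers $a\ge0$ and $b\ge1$, for all large $n$, and an algorithm finds this formula from the operation. The worst case is met over a fixed alphabet, and one list of at most $6^r$ witness families serves all flat operations with $r$ arguments. If boolean operations may be nested with product, even boundedness of the complexity is undecidable.
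\end{abstract}

\section{Introduction}

The \emph{quotient complexity}, or \emph{state complexity}, of an operation is the largest number of states needed by a deterministic finite automaton (dfa) for its result, as a function of the numbers needed for its arguments. The basic operations were settled in~\cite{Mas70,YZS94}. Brzozowski, Jir\'askov\'a and Zou~\cite{BJZ09} treated closure operations and closed languages, as well as some compositions of star and complement. The complexity of a composition is usually not the composition of the complexities~\cite{SSY07}. Combined operations have therefore been solved one case or one family at a time; see~\cite{CGKY12,DO09,GK13} and the survey~\cite{GMRY}.

The answers resemble each other. Most of them are sums of polynomials multiplied by exponentials, and most are met over a fixed alphabet by dfas with one or two final states. Brzozowski~\cite{Brz13} observed that a few \emph{universal witnesses} meet many bounds at once. The closest general results are those of Davies~\cite{Dav18} and of Caron, Hamel-De le court, Luque and Patrou~\cite{CHLP20}, based on an idea of Sakoda and Sipser~\cite{SaSi78}. They show, for a large class of operations, that dfas with one letter for every tuple of transformations are witnesses. This reduces each single value of the complexity to a finite computation, but it gives neither a formula nor a fixed alphabet. Davies asked whether universal witnesses can be explained along these lines. On the negative side, Salomaa, Salomaa and Yu~\cite{SSY13} used Hilbert's tenth problem to prove an undecidability result for the complexity of compositions of intersections and marked products.

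We show that these patterns hold for every flat operation. Theorem~\ref{thm:witness} gives universal witnesses over a fixed alphabet, and Theorem~\ref{thm:main} gives an algorithm that outputs the exact formula. Flat operations include multiple products, powers, stars of unions and products, generated left, right and two-sided ideals, and all boolean combinations of these. They also include the prefix-, suffix- and factor-closures studied in~\cite{BJZ09}, and the boolean operations, product, star and reversal of prefix-closed languages.

The main difficulty is that an exact formula must account for subsets that leave no state of a dfa free for intermediate work. We prove that, even for these, reachability depends only on certain counts up to a threshold.

\section{Quotient Complexity}

The \emph{quotient} of $L\subseteq\Sigma^*$ by a word $w$ is $L_w=\{v\mid wv\in L\}$. The number $\kappa(L)$ of quotients is the number of states of the minimal complete dfa of $L$. The empty quotient, if there is one, is the \emph{dead} state; the other states are \emph{live}.

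A \emph{term} is built from the atoms $X_i$, $X_i^R$ ($1\le i\le r$), $\epsilon$ and $\Sigma^*$ by union, product and star. Here $R$ denotes reversal, which can always be moved down to the atoms. A \emph{component} is a term, or the prefix-, suffix-, or factor-closure of a term. A \emph{flat operation} $\Phi$ is a boolean combination of components in which no argument occurs both as $X_i$ and as $X_i^R$. An argument is \emph{backward} if it occurs reversed, and \emph{forward} otherwise.

Each argument is declared to range either over all regular languages or over the prefix-closed ones. We define $\kappa_\Phi(n_1,\dots,n_r)$ as the maximum of $\kappa(\Phi(L_1,\dots,L_r))$ over all alphabets and all such languages with $\kappa(L_i)=n_i$. We assume $n_i\ge2$. A prefix-closed argument then has a dead state, and all its live states are final.

We use the position automaton~\cite{Glu61}. Treat $\Sigma^*$ as one more forward argument, with a one-state dfa that is never modified below. Let $P$ be the set of \emph{positions}, that is, occurrences of arguments in $\Phi$, and let $P_i$ be the set of those of argument $i$. Each term has its first and last positions, and we write $p\to p'$ if $p'$ can follow $p$ in a term. Let the minimal dfa of $L_i$ have initial state $s_i$ and final states $F_i$. For a forward argument, $s_i$ is the \emph{entry} and the states of $F_i$ are the \emph{exits}. For a backward argument these roles are exchanged.

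A \emph{configuration} $x$ gives each live state $q$ of each dfa $i$ a \emph{label} $x(q)\subseteq P_i$. It is \emph{saturated} if it obeys the following rule:
\begin{quote}
if $p$ lies on an exit, $p\to p'$ and $p'\in P_j$, then $p'$ lies on every entry of dfa $j$.
\end{quote}
Let $\sat(x)$ be the least saturated configuration containing $x$. If a letter $a$ induces the transformation $t$ in dfa $i$, put
\[
y(q)=\bigcup_{t(q')=q}x(q')\quad\text{(forward)},\qquad
y(q)=x(t(q))\quad\text{(backward)},
\]
where the dead state has label $\emptyset$. Then $xa=\sat(y)$.

For the \emph{initial configuration} $x_0$, put the first positions on the entries, put all positions of suffix- and factor-closures on all live states of their dfas, and saturate. A component \emph{holds} in $x$ if one of its last positions lies on an exit. A prefix- or factor-closure holds as soon as one of its positions occurs anywhere. The configuration is \emph{accepting} if these truth values satisfy the boolean combination.

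This is the subset construction for the $\epsilon$-nfas obtained by substituting the dfas into the position automata. All states of these nfas are useful, so closures are obtained by making all states initial, or final, or both. Hence a non-empty word $w$ is in $\Phi(L_1,\dots,L_r)$ if and only if $x_0w$ is accepting. Whether $\epsilon$ is in the result, and whether $x_0$ is accepting, depend only on $\Phi$ and on which $L_i$ contain $\epsilon$. Let $\delta=0$ if these two answers agree, and $\delta=1$ otherwise.

The \emph{full} dfas have the same states, initial states and final states as the given ones. They have one letter for each tuple of transformations that fix the dead states. They are minimal, and their languages $M_i$ are prefix-closed when the $L_i$ are. Two configurations are \emph{equivalent} if the same words lead from them to accepting configurations. The next fact is the method of~\cite{CHLP20,Dav18} in our setting.

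\begin{proposition}\label{prop:full}
We have $\kappa(\Phi(L_1,\dots,L_r))\le\kappa(\Phi(M_1,\dots,M_r))$. The right side equals $\delta$ plus the number of equivalence classes of reachable configurations of the full dfas.
\end{proposition}

\begin{proof}
The first language is the inverse image of the second under a letter-to-letter morphism, which gives the inequality. Let $e$ be the identity letter. Since $x_0e=x_0$, the quotients by non-empty words are exactly the languages of the reachable configurations. Each of them contains both or neither of $\epsilon$ and $e$. If $\delta=0$, the quotient by $\epsilon$ is the language of $x_0$. If $\delta=1$, it contains exactly one of $\epsilon$ and $e$, and so it is new.
\qed
\end{proof}

\section{Universal Witnesses}

Consider dfas with states $1,\dots,n$ and initial state $s=1$, and put $f=2$ and $z=3$. For an unrestricted argument there are six \emph{shapes}: the set of final states is $\{s\}$, $\{f\}$ or $\{s,f\}$, and either $z$ is dead or no state is. For a prefix-closed argument there is one shape: $z$ is dead and all other states are final.

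The \emph{special} states are $s$, the dead state if any, and, in the first six shapes, $f$ if it is final. The other states are \emph{ordinary}. A transformation is \emph{silent} if it fixes the special states and maps ordinary states to ordinary states.

The alphabet $\Gamma_r$ has two kinds of letters. For each $i$, three letters generate the silent transformations of dfa $i$ and act as the identity in the other dfas. In addition, there is a \emph{local} letter for each $r$-tuple of transformations of $\{1,\dots,9\}$. It acts by this tuple, except that it always fixes dead states, and it fixes all states above $9$. We make no attempt to minimize $|\Gamma_r|=3r+9^{9r}$.

\begin{theorem}[Universal Witnesses]\label{thm:witness}
Let $\Phi$ be a flat operation and $n_1,\dots,n_r\ge9$.\\
1. The value $\kappa_\Phi(n_1,\dots,n_r)$ is attained by full dfas of the shapes above.\\
2. It is also attained by their restrictions to $\Gamma_r$.\\
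Thus the same at most $6^r$ tuples of dfas over $\Gamma_r$ serve all flat operations.
\end{theorem}

\begin{proof}
1. Start with full dfas, by Proposition~\ref{prop:full}. Suppose that an unrestricted argument has final states $F\ne\{s\}$. Put $F^-=F\setminus\{s\}$, choose $f\in F^-$, and replace $F$ by $(F\cap\{s\})\cup\{f\}$. This does not change $\delta$. We show that the number of classes does not decrease.

Let the letter $\rho$ permute $F^-$ cyclically, and let the letter $u$ map $F^-$ to $f$; both fix everything else. In the new system, reading $\rho^{|F^-|}$ brings each label of $F^-$ to $f$ and back to its place. This adds only positions required by the old saturation rule. If it adds nothing, then the old rule holds. So, for a large multiple $K$ of $|F^-|$, the word $\rho^K$ performs the old saturation. Hence $a\rho^K$ acts in the new system as $a$ did in the old one.

If the argument is forward, the old initial configuration is reached from the new one by $\rho^K$. Moreover, an old saturated configuration $x$ was accepting if and only if $xu$ is accepting now. If the argument is backward, the old initial configuration is reached by $u\rho^K$, and acceptance is unchanged. In both cases, reachable configurations remain reachable and inequivalent ones remain inequivalent. Repeat this for each argument, and rename the states.

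2. Every transformation $t$ fixing the dead state is a composition $v\circ g\circ u$ with $u,v$ silent and $g$ local. To see this, let $W$ be the set of ordinary states among $1,\dots,9$, so $|W|\ge6$. At most six classes of the kernel of $t$ contain a special state or have a special image. Let $u$ send the ordinary part of each class to a single ordinary state, distinct for distinct classes. Those at most six classes go into $W$. The others go outside $W$ as long as there is room, and then into $W$.

Now let $g$ send each class with a special image to that image, and the other classes located in $\{1,\dots,9\}$ to distinct states of $W$. There is room for them. Either there are at most three such classes, or all ordinary states outside $W$ are occupied by classes with ordinary images, and then at most $|W|$ classes with ordinary images remain. Finally, $v$ sends each class to its image under $t$.

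The action of a silent letter on labels commutes with saturation. Indeed, it preserves the union of the labels of the exits, and saturation adds the same set to all ordinary states of a dfa. So every full letter acts on saturated configurations as a word consisting of silent letters, one local letter, and silent letters. In a backward dfa the factors $u$ and $v$ are used in the opposite order. The restricted dfas are thus minimal and have the same reachable configurations and the same equivalence. Since $e\in\Gamma_r$, the count in Proposition~\ref{prop:full} applies to them as well.
\qed
\end{proof}

\section{Reachable Configurations}

Fix $\Phi$ and a shape for each argument. We use full dfas, and let their numbers of ordinary states vary. Put $\ell=2^{|P|+1}$. This bounds the number of labels, even after one more position is added.

The \emph{profile} of a configuration lists the labels of the special states and, for each dfa and each label, the \emph{count} of ordinary states with that label. Permutations of ordinary states are letters, so reachability depends only on the profile. A set of profiles has \emph{threshold} $T$ if membership depends only on the special labels and on the counts truncated at $T$.

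We show that a large count can be decreased by one, by deleting a state of one dfa. The labels of all the other dfas form the \emph{environment}. Our changes to a computation will preserve the successive environments, apart from repetitions. An argument is \emph{plain} if it is forward and unrestricted.

\begin{lemma}\label{lem:easy}
If argument $i$ is not plain, then in a reachable profile any count of dfa $i$ that is at least $\ell+2$ can be increased or decreased by one, preserving reachability.
\end{lemma}

\begin{proof}
Take a non-empty word reaching the configuration.

1. Let the argument be backward. Its only exit is $s$. Before saturation, each state may copy any previous label, or take $\emptyset$ if there is a dead state. Saturation then treats all ordinary states alike. Thus, with any number of ordinary states that is at least $\ell$, we can follow the computation and keep the same special labels and the same \emph{set} of ordinary labels. After each letter, the positive counts may be chosen freely.

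2. Let the argument be forward and prefix-closed. All live states are exits. So the new environment and the set $\sigma_\tau$ added to $s$ at time $\tau$ depend on this dfa only through the union $J_\tau$ of its labels before saturation. It suffices to preserve these unions.

The \emph{fate} of a live state at time $\tau$ is the live state to which the rest of the word takes it, or else the time at which it is sent to the dead state. Fates of the second kind are \emph{doomed}. The final label of $q$ is the union of the initial labels of the states with fate $q$ and of the sets $\sigma_\tau$ for which $s$ has fate $q$ at time $\tau$. Initially all live states except $s$ have the same label, which is contained in that of $s$. Let $\lambda$ be the label whose count is to be changed.

To increase the count, choose an ordinary $q$ with final label $\lambda$ that is not the fate of $s$ at time $0$. Add a state $q'$. The first letter empties $q'$ unless some initial state has fate $q$; otherwise the letters fix $q'$. After each letter at which $s$ has fate $q$, insert two letters that exchange $s$ and $q'$ and fix everything else. This adds $\sigma_\tau$ to $q'$ and changes nothing else. The label of $q'$ is always covered by the states with fate $q$, so the unions are preserved, and $q'$ ends with label $\lambda$.

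To decrease the count, call a fate \emph{born} once a state with that fate has had a non-empty label. Identify the first two fates to be born among the ordinary states with final label $\lambda$ (any two if $\lambda=\emptyset$). Follow the computation using one state for each born fate that is still present, holding the union of its labels, and using $s$ for the current fate of $s$. With each letter, discard any doomed label all of whose positions occur in retained labels that are doomed later. This preserves all $J_\tau$ and all final labels. It leaves at most $|P|$ doomed labels besides that of $s$.

Once the two identified fates are both born, we use fewer states than the original computation. Before that, at least $\ell+1>|P|+1$ final fates are unborn, so again one state can be spared. This count also applies at time $0$, and surplus initial labels are discarded by the first letter.
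\qed
\end{proof}

\noindent{\bf Plain Arguments:}
Fix a plain argument $i$. Call its live states \emph{cells}, and consider only the multiset of their labels. A letter decomposes into \emph{events} of three kinds.
\begin{itemize}
\item A \emph{merge} replaces labels $\alpha,\beta$ of two cells by $\alpha\cup\beta,\emptyset$.
\item An \emph{erasure} replaces a label by $\emptyset$. It is available only if there is a dead state.
\item A \emph{step} puts one cell at $s$ and, if $f$ is special, another at $f$. It applies a letter to the other dfas and saturates. Among the cells, only the one at $s$ can change.
\end{itemize}
Conversely, any merges and erasures followed by a step are the effect of one letter. A \emph{history} is a sequence of events starting from $x_0$, and time $\tau$ is the moment after its $\tau$-th event. A saturated configuration is reachable if and only if some history attains its multiset and its environment. Indeed, we can append a step that puts the right cells at $s$ and $f$ and changes nothing.

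Add a new position, unrelated by $\to$ to any position, to the initial label of $s$. A label containing it is \emph{marked}; at most one cell is marked at any time. Initially, all other cells have the same label $\iota$, which is contained in the marked label.

Suppose that a step changes the label at $s$ from $\alpha$ to $\alpha'$. Imagine a second step right after it, with an empty cell at $s$, the same label at $f$, and the identity in the other dfas. The label $\sigma$ that this produces at $s$ is the \emph{seed} of the first step.

\begin{lemma}\label{lem:step}
1. The second step does not change the environment.\\
2. $\alpha'=\alpha\cup\sigma$.\\
3. The first step has the same result if $\alpha'$ is put at $s$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Parts 1 and 3, and the inclusion $\alpha\cup\sigma\subseteq\alpha'$, hold because $\sat$ is monotone and idempotent. In the result of the first step, replace $\alpha'$ by $\alpha\cup\sigma$. It suffices to show that this configuration is saturated. Requirements on the environment still hold, since we only reduced a label outside it. Requirements on $s$ coming from other states are met by $\sigma$. Finally, if $s$ is final, every label of this dfa is closed under $\to$ within $P_i$. This is true of $\iota$ and of every label produced at $s$, and it is preserved by unions. So the requirements from $s$ to itself hold too.
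\qed
\end{proof}

Let $G(\tau)$ consist of $\iota$ and the seeds of all steps up to time $\tau$. Every unmarked label present up to time $\tau$ is a union of members of $G(\tau)$. Put $Z=(2\ell+2)\ell+1$.

\begin{lemma}[Rebuilding]\label{lem:rebuild}
Let a history have multiset $c$ at time $\theta$. Let $c'$ be a multiset, of any size, such that\\
1. $c'$ has the same marked cell as $c$, or none if $c$ has none;\\
2. every unmarked label of $c'$ is a union of members of $G(\theta)$;\\
3. every label of $c$ occurs in $c'$, and $\emptyset$ occurs in $c'$ at least $Z$ times.\\
Then a history on $|c'|$ cells attains $c'$ together with the environment at time $\theta$.
\end{lemma}

\begin{proof}
Give each unmarked cell a \emph{goal}. The non-empty unmarked labels of $c'$, with their multiplicities, are goals. In addition, $\emptyset$ and each unmarked label occurring up to time $\theta$ are the goals of $2\ell+2$ \emph{stock} cells each. Any remaining cells have goal $\emptyset$. There are enough cells, by Condition~3. First, empty each cell whose goal does not contain $\iota$, by merging it into the marked cell.

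We simulate the given history with the following invariant at time $\tau$. The marked cell and the environment are as in that history. Every other cell, apart from stock cells that have been used up, holds the union of the members of $G(\tau)$ contained in its goal. In particular, every unmarked label present at time $\tau$ is held by its stock cells.

Skip all merges and erasures that do not change the marked label. Perform an erasure of the marked cell as given. Perform a merge that enlarges the marked label with a stock cell, which is used up; this happens at most $\ell$ times.

Perform a step with the marked cell where it is required, and with stock cells otherwise. Suppose that the label $\alpha$ at $s$ is unmarked. If the seed $\sigma$ is already in $G(\tau-1)$, then $\alpha'=\alpha\cup\sigma$ is in stock, and we use it in place of $\alpha$, by Lemma~\ref{lem:step}. Otherwise we use up a stock cell labelled $\alpha$; this also happens at most $\ell$ times. After any step with a new seed $\sigma$, we restore the invariant. For each cell that needs $\sigma$, we produce $\sigma$ on an empty stock cell by Lemma~\ref{lem:step}, and merge it into that cell. At least two cells of each kind always remain in stock, as many as an event needs.

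At time $\theta$, the goals taken from $c'$ are achieved. It remains to empty the stock. If there is a dead state, erase it. If not, every label that has occurred is contained in a label of $c$, hence in one of $c'$, and we merge each stock cell into such a cell.
\qed
\end{proof}

The given computation may have no empty cells to spare, so we must create them. The next proof does this by rerouting labels. It is similar in spirit to the pruning of trajectories in immediate observation Petri nets~\cite{ERW19}, which have no merges.

\begin{lemma}[Deletion]\label{lem:delete}
There is a computable $T$ such that, in a reachable profile, any count of a plain argument that is at least $T$ can be decreased by one, preserving reachability.
\end{lemma}

\begin{proof}
Put
\[
\begin{gathered}
D=2Z+1,\quad C=D+2,\quad N=(\ell+2)(C+D(\ell+1)),\\
M=Z+3\cdot4^\ell N,\quad T=(\ell+1)M+1.
\end{gathered}
\]
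Take a history that ends with at least $T-1$ cells having an unmarked label $\lambda$. We may assume that no merge involves an empty cell. We must attain the same environment and the same multiset less one $\lambda$. If $\lambda=\emptyset$, apply Lemma~\ref{lem:rebuild} at the end of the history. So let $\lambda\ne\emptyset$.

\smallskip
\emph{Families.}
It does not matter for the multisets which cell receives the union in a merge. We may therefore choose the receivers separately for each family below. A \emph{family} at time $\theta$ consists of $N$ cells that, from time $\theta$ on, pass through the same non-empty labels $\alpha_0\subsetneq\dots\subsetneq\alpha_m$. Either each cell is followed up to a designated \emph{end event}, distinct for distinct cells, or all are followed to the end of the history.

For $1\le j\le m$, let $t_j^1<\dots<t_j^N$ be the times at which these cells move from $\alpha_{j-1}$ to $\alpha_j$. Let $t_{m+1}^1<\dots<t_{m+1}^N$ be the times of the end events; if there are none, these times are all $\infty$. Put $t_0^k=\theta$. Choose indices $N=k_0>k_1>\dots>k_{m+1}\ge1$, with consecutive ones at least $C$ apart.

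A \emph{removal} from the family alters the history from time $\theta$ on, as follows. Take away one cell labelled $\alpha_0$. For $1\le j\le m$, perform the event at time $t_j^{k_j}$ with a cell already labelled $\alpha_j$ in place of the cell labelled $\alpha_{j-1}$. Omit the end event at time $t_{m+1}^{k_{m+1}}$, if there is one. Each altered event has its original effect on the environment and on the other participating cell. For a step this is Lemma~\ref{lem:step}, and for a merge the absorbed label is contained in $\alpha_j$.

The removal contributes
\[
\Delta_j(\tau)=[\tau\ge t_{j+1}^{k_{j+1}}]-[\tau\ge t_j^{k_j}]
\]
to the multiplicity of $\alpha_j$ at time $\tau\ge\theta$, where brackets denote truth values. We need two observations.
\begin{itemize}
\item[(a)] If $\Delta_j(\tau)<0$, then at least $k_j-k_{j+1}\ge C$ cells of the family have label $\alpha_j$ at time $\tau$ in the original history.
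\item[(b)] Just before time $t_j^{k_j}$, where $1\le j\le m$, either $\Delta_j=1$, or at least $C$ cells of the family have label $\alpha_j$ in the original history.
\end{itemize}
Both follow by counting the cells that have entered and left $\alpha_j$.

We will make at most $D$ removals simultaneously. Fewer than $D(\ell+1)$ events are selected in all. The value of $N$ lets us choose the indices greedily, from $k_{m+1}$ upwards, so that the selected events are distinct. The only exception will be pairs of removals that deliberately share their end event. All other contributions to multiplicities will be non-negative.

The altered history is then valid. By (a), a label with a negative contribution still occurs at least $C-D=2$ times, and any other label occurs at least as often as before. An event needs at most two cells. By (b), the additional cell labelled $\alpha_j$ is there when an altered event needs it.

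\smallskip
\emph{Choice of $\theta$.}
Trace each final cell labelled $\lambda$ back through the merges. Its \emph{birth} is the earliest time at which it has a non-empty ancestor. Let the births be $b_1\le b_2\le\cdots$. Positive births are distinct, since a step changes only one cell.

If $b_M=0$, put $\theta=0$. Otherwise, since $G$ takes at most $\ell$ values, two consecutive times $\theta<\theta'$ among $b_M,b_{2M},\dots,b_{(\ell+1)M}$ satisfy $G(\theta)=G(\theta')$. In both cases at least $M$ of the final cells have ancestors at time $\theta$. Follow one ancestor of each to the end. There are at most $2^\ell$ sequences of labels, so we obtain a family with $\alpha_m=\lambda$ and no end events.

One removal from this family deletes a cell, and changes the final multiset by exactly one $\lambda$. If $\theta=0$, the deleted cell is labelled $\iota$, and we are done. If $\theta>0$, we still have to attain the altered multiset at time $\theta$. For this we need $Z$ empty cells.

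\smallskip
\emph{Creating empty cells.}
Suppose that fewer than $Z$ cells are empty at time $\theta$; otherwise skip this part. Call the non-empty cells at time $\theta$, and their descendants, \emph{old}. At time $\theta'$ at least $M$ cells are not old, because of the $M$ births in $(\theta,\theta']$. So at least $M-Z$ events in this interval reduce the number of old cells. Each is of one of three types:
\begin{itemize}
\item[(E)] an erasure of an old cell;
\item[(A)] a merge of old cells $\alpha\supseteq\beta$, in which we let $\alpha$ receive the union;
\item[(P)] a merge of old cells with incomparable labels $\alpha$ and $\beta$.
\end{itemize}
In merges of an old cell with another cell, let the old one receive the union. At least $N$ of these events agree in their type, in the sequence of labels of the emptied cell since time $\theta$, and, for type (P), in that of the receiving cell. The emptied cells are distinct, and form a family with these end events. For type (P), the receiving cells form a second family with the same end events. They are distinct, because a cell passes from $\alpha$ to $\alpha\cup\beta$ only once.

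For types (E) and (A), make a removal from the family, and add an empty cell at time $\theta$. For type (P), make a removal from each of the two families, with the same omitted end event. In this case add, at time $\theta$, an empty cell and a cell labelled $\alpha\cup\beta$. In each case, the added cells stand in for what the omitted event would have produced. Their contribution is positive until that event and zero afterwards. Neither the number of cells nor the final multiset changes. Do this $Z$ times; together with the removal for $\lambda$, this makes at most $D$ removals.

\smallskip
\emph{Rebuilding.}
The altered multiset $c'$ at time $\theta$ has at least $Z$ empty cells. Each label taken away occurred at least $N>D$ times, so it is unmarked and still occurs. The only possible new non-empty label is $\alpha\cup\beta$. It is unmarked, since it arises from strictly smaller labels in more than one merge. It occurs by time $\theta'$, so it is a union of members of $G(\theta')=G(\theta)$. By Lemma~\ref{lem:rebuild}, some history attains $c'$ with the environment at time $\theta$. Continue it by the altered history.
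\qed
\end{proof}

We use three standard facts. By Dickson's lemma, upward- and downward-closed subsets of $\mathbb N^k$ have thresholds. Presburger arithmetic is decidable, so a threshold of a Presburger-definable set can be found by search if one exists. Finally, given a labelled Petri net, with $\epsilon$-transitions and an initial and a final marking, one can compute a finite automaton for the subword-closure of its language~\cite{HMW10}.

\begin{theorem}[Reachability]\label{thm:reach}
The set of reachable profiles has a threshold, and the set and a threshold can be computed from $\Phi$ and the shapes.
\end{theorem}

\begin{proof}
Take $T$ large enough for Lemmas~\ref{lem:easy} and~\ref{lem:delete}. The counts of non-plain arguments may be truncated at $T$. Fix these truncated counts and the special labels, in such a way that the saturation rule holds. Also fix the set $B$ of counts of plain arguments that are at least $T$, and the values of their other counts. There are finitely many choices. For each, the reachable profiles give a set $S\subseteq\mathbb N^B$, after $T$ is subtracted from each count in $B$. By Lemma~\ref{lem:delete}, $S$ is downward-closed, so it has a threshold.

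To compute $S$, build a Petri net. The non-plain dfas now have fixed sizes, and their labels are kept in a finite control. Each plain argument has one place for each label. The net first creates initial multisets of arbitrary sizes. It then performs merges, erasures and steps, where a step chooses the cells at $s$ and $f$ in all plain dfas at once. These are finitely many kinds of transitions.

At the end, the net checks the control, and removes the tokens prescribed by our choice, including $T$ tokens for each count in $B$. It removes the remaining tokens of the places in $B$ one by one, reading the name of the place each time. It accepts when these places, and all other places for labels, are empty. The Parikh image of its language is $S$. As $S$ is downward-closed, it is also the Parikh image of the subword-closure of that language. This gives a Presburger definition of $S$.
\qed
\end{proof}

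\section{Exact Formulas for Flat Operations}

A pair of saturated configurations of the same dfas also has a profile, in which the labels are pairs. Equivalence of the two configurations depends only on this profile.

\begin{lemma}\label{lem:equiv}
The set of profiles of inequivalent pairs has a threshold, and both can be computed.
\end{lemma}

\begin{proof}
We use backward saturation, as for well-structured systems~\cite{FS01}. Let $I_k$ be the set of profiles of pairs distinguished by a word of length at most $k$.

The effect of one letter on profiles is Presburger-definable. In a forward dfa, describe a letter by the set of labels sent to each special state and, for each set of labels, the number of ordinary states that receive exactly this set. Such a letter exists if and only if each label occurs at least as often as there are states receiving it, and does not occur if there are none. In a backward dfa, each new label is any old one, or empty if there is a dead state. Saturation and acceptance are determined by the special labels and the set of ordinary labels. So we can compute a Presburger definition of $I_{k+1}$ from one of $I_k$.

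Each $I_k$ is closed under increasing a positive count. Indeed, add a copy $q'$ of an ordinary state $q$, and extend each transformation by $t(q')=t(q)$. In a forward dfa, $q'$ is empty after the first letter. In a backward dfa, $q'$ always has the label of $q$. Nothing else changes.

Thus, once the special labels and the set of positive counts are fixed, the sets $I_0\subseteq I_1\subseteq\cdots$ are upward-closed. By Dickson's lemma the chain stabilizes, and its union has a threshold. We compute until $I_{k+1}=I_k$, after which the chain is constant.
\qed
\end{proof}

An \emph{exponential polynomial} is a finite sum of terms
\[
c\,n_1^{a_1}\cdots n_r^{a_r}\,b_1^{n_1}\cdots b_r^{n_r},
\]
with rational $c$ and integers $a_i\ge0$ and $b_i\ge1$.

\begin{theorem}[Flat Operations]\label{thm:main}
Given a flat operation $\Phi$, one can compute an integer $n_0$ and the following formulas.\\
1. At most $6^r$ exponential polynomials whose maximum is $\kappa_\Phi(n_1,\dots,n_r)$ whenever all $n_i\ge n_0$. Their bases satisfy $b_i\le2^{|P_i|}$.\\
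2. One exponential polynomial in $n$ that equals $\kappa_\Phi(n,\dots,n)$ for all $n\ge n_0$.\\
In particular, $\kappa_\Phi(n,\dots,n)\sim c\,n^ab^n$ for a rational $c>0$ and integers $a\ge0$, $b\ge1$.
\end{theorem}

\begin{proof}
1. By Proposition~\ref{prop:full} and Theorem~\ref{thm:witness}, it suffices to count the classes of reachable configurations for each choice of shapes. Write a configuration as a word. Its first symbol records the special labels. It is followed by the labels of the ordinary states, one dfa after another, with disjoint alphabets for different dfas. We count the \emph{representatives}, that is, the lexicographically least reachable members of the classes. Similar counts of leading words appear in~\cite{SS17}.

Let $T\ge1$ be a threshold for both Theorem~\ref{thm:reach} and Lemma~\ref{lem:equiv}, and put $H=T\ell$. A reachable word $x$ is not a representative if and only if, for some index $j$, a reachable equivalent word $y$ agrees with $x$ before $j$ and is smaller at $j$.

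For a given $j$, the existence of $y$ depends only on the first symbol of $x$, on its $j$-th symbol, and on its symbol counts before and after $j$, truncated at $H$. To see this, note that the occurrences of a symbol after $j$ are split into at most $\ell$ groups by the corresponding symbols of $y$. Only the sizes of these groups truncated at $T$ matter. If the symbol occurs at least $H$ times, some group has size at least $T$, and the same truncated sizes can be obtained from any other total that is at least $H$.

Underline in $x$ the first $H$ and the last $H$ occurrences of each symbol. The underlined symbols form the \emph{skeleton}, and the possibly empty factors between them are the \emph{gaps}. Each non-empty gap lies within one dfa. The truncated counts before and after an index are determined by the underlined symbols before and after it. Hence the skeleton and the set of symbols in each gap determine, effectively, whether $x$ is a representative.

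There are finitely many choices of these data. Given a choice that occurs, each gap may be any word with exactly the prescribed set of symbols, and this does not change the skeleton. Let the variable $\xi_i$ count the ordinary states of dfa $i$. A gap of this dfa with symbol set $A$ has generating function
\[
\sum_{A'\subseteq A}\frac{(-1)^{|A\setminus A'|}}{1-|A'|\,\xi_i}.
\]
So the generating function of the representatives is a computable finite sum of products of rational functions, each in a single variable $\xi_i$. Their poles are among $1/b$ for $1\le b\le2^{|P_i|}$. By partial fractions, the coefficients are given by an exponential polynomial once all exponents exceed a computable bound. Shift by the numbers of special states, and add $\delta$.

2. Put $n_1=\dots=n_r=n$. The difference of two exponential polynomials in $n$ is zero or has a dominant term, and in the second case its sign is constant beyond a computable point. So we can find one that is eventually the largest.
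\qed
\end{proof}

\section{Powers and Nested Boolean Operations}

Leading terms can often be found by hand from the witnesses. Domaratzki and Okhotin~\cite{DO09} showed that the complexity of $L^k$ is $\Theta(n2^{(k-1)n})$, and determined it exactly for $k=3$. Theorem~\ref{thm:main} gives an exact formula for every $k$ and all large $n$, and it begins as follows.

\begin{theorem}[Power]\label{thm:power}
For fixed $k\ge3$, the quotient complexity of $L^k$ is
\[
\bigl(n-\tfrac12\bigr)\bigl(\tfrac34\bigr)^{k-2}2^{(k-1)n}
+O\bigl(n^{k+1}(2^{k-1}-1)^n\bigr).
\]
\end{theorem}

\begin{proof}
The positions are $p_1\to\dots\to p_k$. The position $p_1$ lies on at most one state, and on exactly one if there is no dead state. If $s$ is final, all labels are closed under $\to$, which leaves $O(nk^n)$ configurations. If $f$ is the only final state, saturation says that $p_j\in x(f)$ implies $p_{j+1}\in x(s)$. These conditions involve disjoint pairs of bits. Without a dead state, the number of configurations satisfying them is the main term above. With a dead state it is smaller.

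For tightness, let $f$ be the only final state, with no dead state. Consider a saturated configuration, with $p_1$ on one state, in which $\emptyset$ occurs at least $k$ times and each of $\{p_2\},\dots,\{p_k\}$ occurs. The other configurations are covered by the error term. A step with $\{p_j\}$ at $f$ produces $\{p_{j+1}\}$ on an empty cell at $s$. Keep $k-1$ helper cells with labels $\{p_2\},\dots,\{p_k\}$, and use one more cell to produce copies. Build the labels without $p_1$ by merges. Then merge each helper into the cell with $p_1$ if it is needed there, and into a cell with the same label otherwise. So the configuration is reachable.

To prove inequivalence, map a state $q$ to $f$ and all other states to an ordinary state. Then, $k-j$ times, map $s$ to $f$ and all other states to an ordinary state. The result is accepting if and only if $p_j$ was in the label of $q$.
\qed
\end{proof}

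We now show that the restriction on boolean operations cannot be dropped from the algorithm. The proof uses the familiar description of a grammar by language equations.

\begin{theorem}[Nested Operations]\label{thm:nested}
For operations $\Phi$ built from the arguments, $\epsilon$ and $\Sigma^*$ by arbitrarily nested boolean operations and products, it is undecidable whether $\kappa_\Phi(n,\dots,n)$ is bounded.
\end{theorem}

\begin{proof}
Take two grammars over $\{a,b\}$ in Chomsky normal form, with disjoint nonterminals and start symbols $S_1,S_2$. It is undecidable whether they generate a common non-empty word. Use arguments $Y$, $U$, and $X_A$ for each nonterminal $A$. Put $\Sigma^+=\Sigma^*\setminus\epsilon$ and $X'_A=X_A\cap\Sigma^+$. The set of letters is $E=\Sigma^+\setminus\Sigma^+\Sigma^+$; put $E_a=E\cap Y$ and $E_b=E\setminus Y$. With $\oplus$ denoting symmetric difference, define
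\[
V=\bigcup_A\Bigl(X'_A\oplus\Bigl(\bigcup_{A\to BC}X'_BX'_C\cup\bigcup_{A\to d}E_d\Bigr)\Bigr),
\qquad
\Phi=\bigl((X'_{S_1}\cap X'_{S_2})\setminus\Sigma^*V\Sigma^*\bigr)\,U .
\]
Read the letters of $E_a$ as $a$ and those of $E_b$ as $b$. If a word has no factor in $V$, then, by induction on length, each of its factors is in $X'_A$ if and only if $A$ derives it. So if there is no common word, $\Phi$ is always empty.

If $w$ is a common word, let $X_A$ be the set of factors of $w$ derivable from $A$, and let $Y=\{a\}$. For large $n$, add to each of these a suitable power of a third letter $c$, so that it has exactly $n$ quotients. Let $U=\{c^{n-2}\}$. The result is finite and contains $wc^{n-2}$, so it has at least $n$ quotients.
\qed
\end{proof}

\section{Conclusions}

Table~\ref{tab} compares our results with operations just outside the flat class. The last four rows show that, for each of these extensions, one of our conclusions fails.

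\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|l||}
\hline\hline
Operation & Quotient complexity\\
\hline\hline
any flat operation & computable exponential polynomial for large $n$,\\
 & met over a fixed alphabet (Theorems~\ref{thm:witness} and~\ref{thm:main})\\
\hline\hline
star of intersection & $\frac34\,2^{n^2}$ \cite{JO11}\\
\hline
star-complement-star & $2^{\Theta(n\log n)}$ \cite{JS12}\\
\hline
subword-closure & $2^{n-2}+1$ \cite{BJZ09}, not met over a fixed alphabet \cite{KNS16}\\
\hline
nested boolean operations & boundedness undecidable (Theorem~\ref{thm:nested})\\
and products & \\
\hline\hline
\end{tabular}
\end{center}
\caption{Complexity of combined operations on arguments with $n$ quotients.}
\label{tab}
\end{table}

Our algorithm calls a general procedure for Petri nets, and we claim no useful bound on its running time. In several variables it outputs the formulas but does not decide inequalities between them, so it does not conflict with~\cite{SSY13}. The proofs do not cover an argument used both reversed and unreversed, or arguments restricted to suffix-, factor-, or subword-closed languages. These cases remain open, as does the least alphabet size for universal witnesses.

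\end{document}
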